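# Exact contraction rates for latent mixing measures in Dirichlet process mixtures with ordinary smooth kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the posterior of the mixing measure contracts in a Dirichlet process location mixture on $\mathbb R^d$ whose kernel is ordinary smooth of order $\beta$. The kernels are normal scale mixtures and their products, including the Laplace and variance-gamma densities. In the Wasserstein metric $W_r$, $1\le r\le\beta$, the uniform contraction rate is $(\log n/n)^{1/\max(2\beta+d,\,2d)}$. The upper and lower bounds agree up to constants for isotropic kernels with $r<\beta\ne d/2$, and up to logarithmic factors otherwise. In this range the posterior is therefore minimax, up to logarithms, if and only if $\beta\ge d/2$. When $\beta<d/2$ it is polynomially slower than minimax in every $W_r$, and for $r\le\beta$ the loss can be repaired by adding noise to the data.

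## 1. Introduction

In a location mixture, the observations $X_1,\dots,X_n$ are independent with density $p_G=f*G$. The kernel $f$ is known, and the mixing measure $G$, which describes the latent subpopulations, lives on a compact set $\Theta\subset\mathbb R^d$. We give $G$ a Dirichlet process prior [7] and ask how quickly the posterior approaches the true measure $G_0$ in the Wasserstein metric $W_r$.

Nguyen [12] initiated this study. For ordinary smooth kernels, his Theorem 6 gives a $W_2$ rate $n^{-\gamma}$ where, at best,
$$\gamma<\frac{2}{(d+2)(4+2\beta+d)}.\tag{1}$$
Here $\beta$ is the total order of decay of the Fourier transform of $f$, which is written $\beta d$ in [12].

For the univariate Laplace kernel, Gao and van der Vaart [9] improved the rate to $n^{-3/(8r+16)}$ up to logarithms, and Scricciolo [14] treated unbounded supports. Rousseau and Scricciolo [13] reached the rate $n^{-1/5}$ in $W_1$, up to logarithms, with a different prior that smooths $G$. That rate is minimax by [6]. Less is known in higher dimensions. Guha, Ho and Nguyen [11] studied misspecified Laplace mixtures. Bariletto, Le, Rinaldo and Ho [2] proved $W_1^2\lesssim\|p_G-p_{G'}\|_1$ for the multivariate Laplace kernel, and left the posterior rate implicit for lack of a density rate. Recent work on multivariate minimax deconvolution includes [15]. These results leave open whether the Dirichlet process posterior itself is minimax.

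Our main contribution is to show that, for the kernels of Section 2 and $1\le r\le\beta$, the rate of this posterior is
$$\rho_n=\Big(\frac{\log n}{n}\Big)^{1/\max(2\beta+d,\;2d)}.\tag{2}$$
The minimax exponent in this range is $1/(2\beta+d)$. So the posterior attains it when $\beta\ge d/2$ and misses it when $\beta<d/2$.

The cause of the failure is the singularity of the kernel. When $\beta<d/2$, any atom of $G$ that is not very small produces a visible spike in the data. A diffuse part of $G_0$ can then be represented only by very many small atoms, which the prior penalizes heavily. We construct measures $G_0$ for which the posterior omits much of this part.

Our kernel class is narrower than that of [12], which assumes only a lower bound on the Fourier transform and Kullback–Leibler conditions. For $r>\beta$ we prove upper and lower bounds, but they do not match, and we leave the exact rate open there.

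Section 2 describes the kernels and bounds $W_r$ by the distance between mixture densities. Section 3 develops the tools for the posterior. Section 4 contains the upper bound (Theorem 1), the lower bounds (Theorem 2) and the effect of added noise (Theorem 3). The supporting results are proved in Section 5.

**Notation.** $\mathcal P(\Theta)$ is the set of probability measures on $\Theta$, and $\mathcal G_K(\Theta)$ consists of those with at most $K$ atoms. $P_G$ denotes probability and expectation under $p_G$, and $\Pi_n$ is the posterior. We write $V(p,q)=\frac12\|p-q\|_1$ and $\chi^2(p\|q)=\int(p-q)^2/q$. The Fourier transform of $f$ is $\tilde f$, and $f_\theta=f(\cdot-\theta)$. The uniform density on $[-\eta,\eta]^d$ is $\upsilon_\eta$. Constants $c,C$ and those implied by $\lesssim$ and $\asymp$ never depend on $n$.

## 2. Ordinary smooth kernels and transportation distances

### 2.1. The kernels and their basic estimates

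**Assumptions A.**

(A1) $d=bd_0$ and $f(x^1,\dots,x^b)=\prod_{i=1}^b g(x^i)$ for $x^i\in\mathbb R^{d_0}$, where $g=\int\phi_t\,\nu(dt)$. Here $\phi_t$ is the $N(0,t^2I_{d_0})$ density and $\nu$ is a probability measure on $(0,\infty)$.

(A2) For some $\beta_0,t_0>0$, the restriction of $\nu$ to $(0,t_0]$ has a density $\asymp t^{\beta_0-1}$.

We call $\beta=b\beta_0$ the *order* of $f$. Isotropic kernels have $b=1$, and kernels with independent coordinates have $b=d$. No tail condition is placed on $\nu$.

**Example 1.** If $t^2$ has a gamma law with shape $\beta_0/2$, then $\tilde g(\omega)=(1+c|\omega|^2)^{-\beta_0/2}$, and $g$ is a variance-gamma density. The case $b=1$, $\beta=2$ is the *Laplace kernel*. Independent univariate Laplace coordinates give $b=d$ and $\beta=2d$.

We assume (A1)–(A2) throughout and rescale so that $t_0=3$. Fix a cube $D=D_0^b$ containing $\Theta+[-1,1]^d$, and put
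$$m_0(x)=\int_{[1,\infty)}\inf_{\theta\in D_0}\phi_t(x-\theta)\,\nu(dt),\qquad m=m_0^{\otimes b},\qquad \|v\|_*^2=\int\frac{v^2}{m}.$$
Then $\int m\le1$, and $Y_\theta:=f_\theta/m\ge1$ for $\theta\in D$. In particular, $\chi^2(p_G\|p_{G'})\le\|p_G-p_{G'}\|_*^2$ for $G,G'\in\mathcal P(D)$. Define
$$\kappa=\frac{\beta}{d-\beta}\ \text{ if }\beta\le d/2,\qquad \kappa=\frac{2\beta}{d}\ \text{ if }\beta\ge d/2.$$

We also need an oscillating function. Fix an integer $k>\beta$, and let $\psi$ be the product of the first $k$ Rademacher functions, extended with period 1. It takes the values $\pm1$, equals 1 on $(0,2^{-k})$, and is orthogonal on $[0,1]$ to polynomials of degree less than $k$. Given a grid $x_0+h\mathbb Z^d$, set $\psi_h(x)=\prod_{l=1}^d\psi((x-x_0)_l/h)$. Each cell has a corner subcube of side $2^{-k}h$ on which $\psi_h=1$. We call it the *hole* of the cell.

**Lemma 1.** *The following bounds are uniform in $\theta,\theta'\in D$.*

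(a) *$\|f_\theta-f_{\theta'}\|_1\lesssim|\theta-\theta'|^{a_0}$ for some $a_0\in(0,1)$.*

(b) *If $\beta>d/2$, then $\|f_\theta\|_*\lesssim1$. For each $N\ge2$ there is a subspace $E\subset L^2(1/m)$ of dimension at most $N$ with $\operatorname{dist}_*(f_\theta,E)^2\lesssim N^{1-\kappa}(\log N)^{(b-1)\kappa}$.*

(c) *If $\beta\le d/2$, then for $u\ge2$,*
$$\int_{\{Y_\theta>u\}}m\lesssim u^{-1-\kappa}(\log u)^{b-1},\qquad\text{and}\qquad\int\Big(\int_DY_\theta^{1+\kappa/2}\,d\theta\Big)^2m<\infty.$$

(d) *If $\beta<d/2$, then $g(z)\lesssim1+|z|^{\beta_0-d_0}$. For $0<4s\le u\le1$ and $|y|_\infty\ge u$,*
$$\int_{[-s,s]^d}f\gtrsim s^\beta,\qquad\int_{y+[-2s,2s]^d}f\lesssim s^\beta(s/u)^{d_0-\beta_0}.$$

(e) *If $h\le1$ and the box $B\subset D$ is a union of cells, then $\|f*(1_B\psi_h)\|_*^2\lesssim h^{2\beta}|B|$.*

(f) *If $\beta<d/2$, $\theta\in\Theta$ and $\eta\le1$, then $\|f_\theta*\upsilon_\eta\|_*^2\lesssim\eta^{2\beta-d}$.*

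### 2.2. Identifiability in the Wasserstein metric

**Proposition 1.** *Let $G,G'\in\mathcal P(D)$, $V=V(p_G,p_{G'})$ and $r\ge1$. If $r\ne\beta$, or if $f$ is the Laplace kernel, then*
$$W_r(G,G')\lesssim V^{1/\max(r,\beta)}.$$
*In the remaining cases the bound holds with an additional factor $\log(e/V)$.*

**Remark.** The proof applies the smoothing argument of [12, Theorem 2] at all dyadic scales, in the spirit of [8]. For $r=1$, closely related inequalities appear in [2, 13]. The Laplace case with $r=2$ rests on the comparison of $W_2^2$ with the second Zolotarev distance, whose sharp form is in [4].

## 3. Convergence of posterior distributions

**Assumption B.** $\Theta$ is compact with nonempty interior. The prior $\Pi$ is $\mathrm{DP}(\alpha,H)$, where $\alpha>0$ and $H\in\mathcal P(\Theta)$ is nonatomic. Every ball of radius $\eta\le1$ centered in $\Theta$ has $H$-mass at least $c\eta^d$.

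We assume this from now on. It holds, for instance, if $\Theta$ is a convex body and $H$ has a density bounded away from zero. Let $\Lambda_w(G)$ be the total mass of the atoms of $G$ whose weight is at most $w$.

**Lemma 2.** (a) *For each $A>0$ there is $C$ such that, for $n\ge2$, $K\le n$ and $G'\in\mathcal G_K(\Theta)$,*
$$\Pi(\|p_G-p_{G'}\|_1\le n^{-A})\ge e^{-CK\log n}.$$

(b) *If $\mu/w$ exceeds a large constant, then $\Pi(\Lambda_w(G)\ge\mu)\le\exp\{-c(\mu/w)\log(\mu/w)\}$.*

The next notion measures how well $G_0$ is imitated by a measure with few atoms. Fix $\lambda=\min(1,\kappa)/2$.

**Definition 1.** $G_0$ is *$(K,\varepsilon)$-approximable* if there are $G'\in\mathcal G_K(\Theta)$ and a function $0<q\le p_{G'}$ such that
$$\int p_{G_0}^{1+\lambda}q^{-\lambda}\le1+\varepsilon^2,\qquad\|p_{G_0}-p_{G'}\|_1\le\varepsilon.$$

By the inequalities of Jensen and Cauchy–Schwarz, $\chi^2(p_{G_0}\|p_{G'})\le\varepsilon^2$ is sufficient. We need the weaker condition because $\chi^2$ can be infinite when $\beta\le d/2$.

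**Lemma 3.** (a) *For $N\ge2$, every $G_0\in\mathcal P(\Theta)$ is $(4N,\varepsilon)$-approximable with $\varepsilon^2=CN^{-\kappa}(\log N)^{c_0}$. The constants do not depend on $G_0$, and $c_0=0$ if $b=1$ and $\beta\ne d/2$.*

(b) *Let $\beta<d/2$, and let $G_0$ have a density bounded by $B$. The empirical measure $G'$ of $N\ge2$ draws from $G_0$ satisfies $\mathbb E\,\chi^2(p_{G_0}\|p_{G'})\le C_BN^{-\kappa}(\log N)^{b-1}$.*

Write $Z_n=\int\prod_i(p_G/p_{G_0})(X_i)\,d\Pi(G)$. For any set $\mathcal A$, test $\varphi$ and $u>0$, Fubini's theorem gives
$$P_{G_0}\big[\Pi_n(\mathcal A)(1-\varphi)1\{Z_n\ge e^{-u}\}\big]\le e^u\int_{\mathcal A}P_G(1-\varphi)\,d\Pi(G).\tag{3}$$
This inequality underlies the upper bounds of [10] and the lower bounds of [5]. The next two results use only the positivity of the kernel and Lemma 1(a).

**Lemma 4.** *If $G_0$ is $(K,\varepsilon)$-approximable with $K\le n$ and $\varepsilon\le1$, then $Z_n\ge\exp\{-C(n\varepsilon^2+K\log n)\}$ with $P_{G_0}$-probability at least $1-5/n$.*

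**Proposition 2.** *Suppose that every $G_0\in\mathcal P(\Theta)$ is $(K_n,\varepsilon_n)$-approximable, where $\varepsilon_n\to0$ and $K_n\log n\lesssim n\varepsilon_n^2$. Then, for some $M$,*
$$\sup_{G_0}P_{G_0}\Pi_n\big(V(p_G,p_{G_0})>M\varepsilon_n\big)\to0.$$

The following lemma drives the lower bounds. It says that if $Z_n$ is not too small, the posterior puts little mass in any region where the true density has no spikes.

**Lemma 5.** *Let $\beta<d/2$ and $s=(\log n/n)^{1/d}$. For $S'\subset\Theta$, let $\mathcal C(S')$ be the family of cubes $x+[-2s,2s]^d$ with $x\in s\mathbb Z^d$ and $\operatorname{dist}_\infty(x,S')\le s$. For every $C_1$ there is $c_1>0$ with the following property. Suppose that $G_0$, $S'$ and $\mu$, which may depend on $n$, satisfy:*

(i) *$\liminf_n\mu/s^\beta>0$;*

(ii) *$P_{G_0}(R)\le C_1s^d$ for all $R\in\mathcal C(S')$;*

(iii) *$Z_n\ge\exp(-c_1\mu ns^\beta)$ with probability tending to one.*

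*Then $\Pi_n(G(S')>2\mu)\le1/n$ with probability tending to one.*

## 4. Rates for Dirichlet process mixtures

Recall $\rho_n$ from (2). In Theorems 1 and 2, $L_n$ is a fixed power of $\log n$. **One can take $L_n=1$ if $b=1$, $\beta\ne d/2$, and either $r\ne\beta$ or $f$ is the Laplace kernel.**

### 4.1. The upper bound

**Theorem 1.** *Under Assumptions A and B, for every $r\ge1$ there is $C$ such that*
$$\sup_{G_0\in\mathcal P(\Theta)}P_{G_0}\Pi_n\big(W_r(G,G_0)>CL_n\rho_n^{\min(1,\beta/r)}\big)\to0.$$

*Proof.* Apply Lemma 3(a) with $N=\lceil(n/\log n)^{1/(1+\kappa)}\rceil$. Since $\kappa/(1+\kappa)=2\beta/\max(2\beta+d,2d)$, we obtain
$$\varepsilon_n^2\asymp\rho_n^{2\beta}(\log n)^{c_0},\qquad n\varepsilon_n^2\asymp N(\log n)^{1+c_0}.\tag{4}$$
Proposition 2 gives the rate $\varepsilon_n$ in total variation, and Proposition 1 converts it into the stated rate. ∎

### 4.2. Lower bounds

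**Theorem 2.** *Let Assumptions A and B hold, and let $r\ge1$.*

(a) *If $\beta\ge d/2$ and $G_0$ has a bounded density, then $P_{G_0}\Pi_n(W_r(G,G_0)>c\rho_n/L_n)\to1$ for some $c>0$.*

(b) *If $\beta<d/2$, put $\underline\rho_n=\rho_n^{\min(1,2\beta/r)}/L_n$. There are $c>0$ and $G_{0,n}\in\mathcal P(\Theta)$ such that*
$$P_{G_{0,n}}\Pi_n\big(W_r(G,G_{0,n})>c\underline\rho_n\big)\to1.$$
*With probability tending to one, the posterior mean of $G$ is also at distance more than $c\underline\rho_n$ from $G_{0,n}$.*

(c) *If $\beta<d/2$, then for every positive sequence $\xi_n\to0$ there is a fixed discrete $G_0$ such that*
$$\limsup_nP_{G_0}\Pi_n\big(W_r(G,G_0)>\xi_n\underline\rho_n\big)=1.$$

For $r\le\beta$, Theorems 1 and 2 together establish the rate (2).

*Proof.* (a) Take $\varepsilon_n$ from (4). By Lemma 4, $Z_n\ge e^{-Cn\varepsilon_n^2}$ with probability tending to one. Let $1/w=An\varepsilon_n^2/\log n$, where $A\ge1$. Lemma 2(b) gives $\Pi(\Lambda_w\ge1/2)\le e^{-cAn\varepsilon_n^2}$. For large $A$, inequality (3) with $\varphi=0$ shows that the posterior mass of $\{\Lambda_w\ge1/2\}$ vanishes.

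Any other discrete $G$ has half its mass on at most $1/w$ points. For small $c$, the $cw^{1/d}$-neighborhood of these points has $G_0$-mass at most $1/4$. Hence $W_r\ge W_1\gtrsim w^{1/d}$. Since $d(1+\kappa)=2\beta+d$, we have $w^{1/d}\gtrsim\rho_n/L_n$.

(b) We prove a stronger claim, which is needed for (c). Given a finitely supported $G_*$ and $a\in(0,1)$, the measure $G_{0,n}$ can be taken of the form $(1-a)G_*+aF$ with $F\in\mathcal P(\Theta)$. Constants may now depend on $G_*$ and $a$, and we write $G_0$ for $G_{0,n}$.

By Lemma 1(d), there is a closed cube $Q\subset\Theta$ on which $p_{G_*}$ is bounded. Let $U$ be the uniform law on $Q$, and let $s=(\log n/n)^{1/d}=\rho_n^2$.

In each of two constructions we find sets $S\subset S'$ with $G_0(S)\ge4\mu$ such that Lemma 5 applies. With probability tending to one, a posterior draw and the posterior mean then both give $S'$ mass at most $3\mu$. Their $W_r$ distance from $G_0$ is therefore at least
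$$\mu^{1/r}\operatorname{dist}(S,\mathbb R^d\setminus S').\tag{5}$$

*Step 1: the bound $\rho_n^{2\beta/r}$.* Let $S\subset S'$ be the cubes concentric with $Q$ whose sides are one quarter and one half that of $Q$. Put
$$G_0=(1-\tau)G_*+\tau U,\qquad\tau=c's^\beta,\qquad\mu=\tau U(S)/4.$$
Conditions (i) and (ii) of Lemma 5 hold, with $C_1$ independent of $c'$. By Lemma 1(c), $\chi^2(p_{G_0}\|p_{G_*})\le\tau^2\|p_U\|_*^2\lesssim\tau^2$. Lemma 4 gives
$$-\log Z_n\le C(c'\tau ns^\beta+\log n)$$
with probability tending to one. Since $ns^{2\beta}$ grows polynomially, (iii) holds if $c'$ is small. Then (5) is of order $s^{\beta/r}=\rho_n^{2\beta/r}$.

*Step 2: a measure with few atoms that avoids the holes.* Divide $Q$ into cells of side $h\asymp\rho_n$. The probability measure $U^-=(1-\psi_h)U$ has a bounded density and gives the holes no mass. Shrink each hole about its center by the factors $1/4$ and $1/2$, and let $S$ and $S'$ be the respective unions. Then $U(S)=2^{-(k+2)d}$ and $\operatorname{dist}(S,\mathbb R^d\setminus S')\asymp h$.

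Note that $\kappa<1$. For a small constant $c'$, set
$$\tau=c'(\log n)^{-(b-1)(1+\kappa)/(1-\kappa)},\qquad K=\lceil\tau^{2/(1+\kappa)}s^{\beta-d}\rceil.$$
Let $\hat U$ be the empirical measure of $K$ draws from $U^-$. Lemmas 1(e) and 3(b) give
$$\begin{aligned}\mathbb E\,\chi^2(p_U\|p_{\hat U})&\le2\|f*(\psi_hU)\|_*^2+2\,\mathbb E\,\chi^2(p_{U^-}\|p_{\hat U})\\&\lesssim h^{2\beta}+K^{-\kappa}(\log n)^{b-1}\lesssim\tau^{-2\kappa/(1+\kappa)}s^\beta(\log n)^{b-1}.\end{aligned}\tag{6}$$

For large $n$, each $R\in\mathcal C(S')$ lies in a hole, at distance $\gtrsim h$ from the support of $U^-$. The ratio $P_{\hat U}(R)/s^d$ is an average of $K$ independent nonnegative variables. Their mean is bounded because $p_{U^-}$ is bounded. By Lemma 1(d), each is at most $Cs^{\beta-d}(s/h)^{d_0-\beta_0}$, which is below $Kn^{-c}$ for large $n$.

Chernoff's bound and a union bound over $O(n)$ cubes show that $\max_RP_{\hat U}(R)\le Cs^d$ with probability tending to one. Here $C$ does not depend on $c'$. Fix a realization of $\hat U$ that has this property and for which $\chi^2(p_U\|p_{\hat U})$ is at most twice its mean.

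*Step 3: the bound $\rho_n/L_n$.* Put
$$G'=(1-a)G_*+a\hat U,\qquad G_0=G'+a\tau(U-\hat U),\qquad\mu=a\tau U(S)/4.$$
Conditions (i) and (ii) hold, again with $C_1$ independent of $c'$. Since $p_{G'}\ge ap_{\hat U}$, we have $\chi^2(p_{G_0}\|p_{G'})\le\tau^2\chi^2(p_U\|p_{\hat U})$. The measure $G'$ has at most $K+O(1)$ atoms, and $s^{\beta-d}\log n=ns^\beta$. By (6) and Lemma 4, with probability tending to one,
$$-\log Z_n\le C\tau^{2/(1+\kappa)}(\log n)^{b-1}ns^\beta=C(c')^{(1-\kappa)/(1+\kappa)}\,\tau ns^\beta.$$
Because $\kappa<1$, condition (iii) holds for small $c'$. Now (5) is $\gtrsim\tau h\gtrsim\rho_n/L_n$. Using Step 1 for $r\ge2\beta$ and Step 3 otherwise proves (b).

(c) Start from a point mass $G^{(0)}$. Given a finitely supported $G^{(j-1)}$ and $a_j\in(0,1)$, the stronger claim provides $n_j>n_{j-1}$ and $G^{(j)}=(1-a_j)G^{(j-1)}+a_jF_j$ such that $G_0=G^{(j)}$ satisfies
$$P_{G_0}\Pi_{n_j}\big(W_r(G,G_0)>\xi_{n_j}\underline\rho_{n_j}\big)>1-1/j.\tag{7}$$
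By Lemma 1(a), the left side is lower semicontinuous in $G_0$ for $W_r$. So (7) holds in a neighborhood of $G^{(j)}$, and we may take $F_j$ finitely supported. Choose the later $a_i$ summable and so small that the total variation limit of the sequence lies in this neighborhood. The limit is discrete and satisfies (7) for every $j$. ∎

**Remark.** Theorem 6(1) of [12] needs a restriction on the exponents in its condition (B2). Take $d=1$ and $\tilde f(\omega)=(1+\omega^2)^{-1/10}$, so that $\beta=1/5$. Theorem 2(c) excludes every $W_2$ rate $n^{-\gamma}$ with $\gamma>1/10$, while (1) allows any $\gamma<10/81$.

This kernel does satisfy (B2). Indeed, Lemma 1(c) bounds $\int p_{G_0}^{1+\lambda}p_G^{-\lambda}$ uniformly. By [19, Theorem 5], the first two moments of $\log(p_{G_0}/p_G)$ are then $O(d_H^2\log^2d_H)$ as the Hellinger distance $d_H$ tends to zero. Together with Lemma 1(a), this gives (B2) with small exponents.

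### 4.3. Comparison with the minimax rate

The following benchmark is obtained by standard methods.

**Proposition 3.** *For $r\ge1$, with the infimum taken over all estimators,*
$$n^{-1/(2\beta+d)}\lesssim\inf_{\hat G}\sup_{G_0\in\mathcal P(\Theta)}P_{G_0}W_r(\hat G,G_0)\lesssim n^{-1/\max(2\beta+d,\,2r)}\log n.$$

When $\beta<d/2$, the exponent in Theorem 2(b) is $1/\max(2d,rd/\beta)$. This is strictly smaller than $1/\max(2\beta+d,2r)$. Thus the posterior and its mean are polynomially suboptimal for every $r\ge1$.

For product kernels, the arXiv version of [13] states a minimax $W_1$ exponent equal to $1/(2\beta+1)$ in our notation, obtained through the max-sliced distance. For $d\ge2$ this is incompatible with the lower bound above, and we do not use it.

**Example 2.** For the Laplace kernel and $W_2$, the exponent (1) is $2/((d+2)(d+8))$, and the minimax exponent is $1/(d+4)$. The uniform posterior rate is as follows.

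| Dimension | Rate | Precision |
|---|---|---|
| $d\le3$ | $(\log n/n)^{1/(d+4)}$ | up to constants |
| $d=4$ | $n^{-1/8}$ | up to logarithms |
| $d\ge5$ | $(\log n/n)^{1/(2d)}$ | up to constants |

For independent Laplace coordinates, the $W_2$ rate is $n^{-1/(5d)}$ up to logarithms, which is minimax in every dimension.

Since the loss comes from the spikes of the kernel, it can be removed by blurring them.

**Theorem 3.** *Let $1\le r\le\beta<d/2$ and $\eta_n=(\log n/n)^{1/(2\beta+d)}$. Add independent noise with density $\upsilon_{\eta_n}$ to each observation. Let $\Pi_n'$ be the posterior for these data, computed with the kernel $f*\upsilon_{\eta_n}$ and the same prior. Then $\Pi_n'$ contracts in $W_r$, uniformly over $\mathcal P(\Theta)$, at rate $\eta_n$ if $r<\beta$ and at rate $\eta_n\log n$ if $r=\beta$.*

*Proof.* Write $\eta=\eta_n$. The new kernel satisfies Lemma 1(a) with unchanged constants, and its translates by $\theta\in\Theta$ dominate $m$. Let $G'$ be the empirical measure of $K=\lceil\eta^{-d}\rceil$ draws from $G_0$. By Lemma 1(f),
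$$\mathbb E\|f*\upsilon_\eta*(G'-G_0)\|_*^2\lesssim\eta^{2\beta-d}/K\le\eta^{2\beta}.$$
As $K\log n\asymp n\eta^{2\beta}$, Proposition 2 gives the rate $\eta^\beta$ in total variation. Apply Proposition 1 to $G*\upsilon_\eta$ and $G_0*\upsilon_\eta$, and use $W_r(G,G*\upsilon_\eta)\le\sqrt d\,\eta$. ∎

## 5. Proofs

### 5.1. Proofs of the identifiability and minimax bounds

*Proof of Proposition 1.* Let $U_1,U_2,\dots$ be independent and uniform on $[-1,1]^d$, and let $\chi_j$ be the density of $\sum_{i>j}2^{-i}U_i$. Then $\chi_0$ is a smooth product density supported in $[-1,1]^d$, and $\chi_j$ is its rescaling by $2^{-j}$. We claim that
$$\chi_j=f*u_j,\qquad\|u_j\|_1\lesssim2^{j\beta},\qquad\|u_j\|_2\lesssim2^{j(\beta+d/2)}.\tag{8}$$

By the product structure we may take $b=1$. We have $\tilde f(\omega)=\int e^{-t^2|\omega|^2/2}\nu(dt)>0$. For $|\omega|\ge1$, (A2) gives $\tilde f\gtrsim|\omega|^{-\beta}$ and
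$$|\partial^\gamma\tilde f(\omega)|\lesssim\int t^{|\gamma|}e^{-t^2|\omega|^2/4}\nu(dt)\lesssim|\omega|^{-\beta-|\gamma|}.$$
Hence $|\partial^\gamma(1/\tilde f)|\lesssim|\omega|^{\beta-|\gamma|}$ there.

Split $\tilde\chi_j/\tilde f$ by a smooth dyadic partition of unity. After rescaling to a fixed annulus, the piece at $|\omega|\asymp2^i$, $i\ge1$, has derivatives up to order $d+1$ bounded by $C2^{i\beta}(1+2^{i-j})^{-\beta-1}$. Its inverse transform has $L^1$ norm of at most that order, and these bounds sum to $O(2^{j\beta})$. The piece at the origin contributes $O(1)$ by Wiener's lemma: a smooth compactly supported function divided by the nonvanishing transform $\tilde f$ is the transform of an integrable function. The $L^2$ bound in (8) follows from Plancherel's identity.

For a signed measure $\sigma$ of total mass zero, put $T(\sigma)=W_r(\sigma_+,\sigma_-)$. Leaving the common mass in place shows that $W_r(F,F')\le T(F-F')$ for positive measures of equal mass.

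Let $\sigma_j=(G-G')*\chi_j$, so that $\sigma_{j-1}=\sigma_j*\upsilon_{2^{-j}}$. Convolving both parts of $\sigma_j$ with $\upsilon_{2^{-j}}$ and using the triangle inequality gives
$$T(\sigma_j)\le2\sqrt d\,2^{-j}\|\sigma_j\|_1^{1/r}+T(\sigma_{j-1}).$$
Also $W_r(G,G')\le2\sqrt d\,2^{-J}+T(\sigma_J)$, and $T(\sigma_0)\lesssim\|\sigma_0\|_1^{1/r}$ because the supports are bounded. Thus
$$W_r(G,G')\lesssim2^{-J}+\sum_{j=0}^J2^{-j}\|(G-G')*\chi_j\|_1^{1/r}.\tag{9}$$
By (8), the $j$th norm is $\lesssim2^{j\beta}V$. Taking $2^{-J}\asymp V^{1/\beta}$ proves the claim, with the logarithmic factor when $r=\beta$.

It remains to treat the Laplace kernel with $r=2$. By Kantorovich duality [18, Theorem 5.10], $W_2^2=\int u\,dG-\int v\,dG'$ for functions on $D$ with $u(x)-v(y)\le|x-y|^2$ and $|u|,|v|\le C$. On $\mathbb R^d$ we then have
$$w_1(z):=\sup_{x\in D}\{u(x)-2|x-z|^2\}\le w_2(z):=\inf_{y\in D}\{v(y)+2|y-z|^2\}.$$
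Let $F$ be the convex envelope of $w_2+2|z|^2$. It dominates the convex function $w_1+2|z|^2$. The second differences of $w_2+2|z|^2$ with step $\xi$ are at most $8|\xi|^2$. Translating convex combinations shows that the same holds for $F$, so $0\le\nabla^2F\le8I$.

The function $\zeta=F-2|z|^2$ lies between $w_1$ and $w_2$, and hence between $u$ and $v$ on $D$. Multiply it by a fixed cutoff equal to 1 on $D$. Then $\zeta$ and $\Delta\zeta$ are bounded by a constant. Since $\tilde f=(1+c|\omega|^2)^{-1}$,
$$W_2^2\le\int\zeta\,d(G-G')=\int(\zeta-c\Delta\zeta)(p_G-p_{G'})\lesssim V.\qquad∎$$

*Proof of Proposition 3.* Divide a cube in $\Theta$, with uniform law $U$, into cells $B$ of side $h$. For $\epsilon=(\epsilon_B)$ with entries in $\{0,1\}$, put $G_\epsilon=(1+\sum_B\epsilon_B1_B\psi_h)U$. Integrating the 1-Lipschitz function
$$\sum_B(\epsilon_B-\epsilon_B')\operatorname{dist}(\cdot,\ \text{complement of the hole of }B)$$
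gives $W_1(G_\epsilon,G_{\epsilon'})\gtrsim h^{d+1}\sum_B|\epsilon_B-\epsilon_B'|$. By Lemma 1(e), mixtures that differ in one cell have $\chi^2$ distance $\lesssim h^{2\beta+d}$. Take $h$ to be a small multiple of $n^{-1/(2\beta+d)}$. Assouad's lemma [17, Theorem 2.12] then bounds the risk below by $ch$.

For the upper bound, (8) shows that $\hat v_j=n^{-1}\sum_iu_j(\cdot-X_i)$ is unbiased for $G_0*\chi_j$. Its expected $L^1(D)$ error is $\lesssim2^{j(\beta+d/2)}n^{-1/2}$. Let $\hat G$ minimize $\sum_{j\le J}2^{-j}\|\hat v_j-G*\chi_j\|_{L^1(D)}^{1/r}$ over $\mathcal P(\Theta)$. By (9),
$$P_{G_0}W_r(\hat G,G_0)\lesssim2^{-J}+\sum_{j=0}^J2^{-j}\big(2^{j(\beta+d/2)}n^{-1/2}\big)^{1/r}.$$
Take $2^J\asymp n^{1/(2\beta+d)}$. ∎

### 5.2. Proofs of the posterior bounds

*Proof of Lemma 2.* (a) Write $G'=\sum_{j\le K'}p_j\delta_{\theta_j}$ with $p_j>0$ and $K'\le K$, and put $v_j=p_j/\sum_{i\ge j}p_i$. Use the stick-breaking representation [16], with independent $\mathrm{Beta}(1,\alpha)$ proportions and atoms drawn from $H$. Require the first $K'$ proportions and atoms to lie within $\eta$ of $v_j$ and $\theta_j$. This has probability at least $(c\eta^{d+\max(1,\alpha)})^K$.

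On this event the weight sequences differ by at most $2K\eta$ in $\ell^1$. By Lemma 1(a), $\|p_G-p_{G'}\|_1\le2K\eta+C\eta^{a_0}$. Take $\eta$ to be a large negative power of $n$.

(b) Write $G=\Gamma/T$, where $\Gamma$ is a gamma process with jump intensity $\alpha x^{-1}e^{-x}dx$. Its total mass $T$ is independent of $G$. Let $\Sigma$ be the sum of the jumps of size at most $2w$. If $T\in[1,2]$ and $\Lambda_w(G)\ge\mu$, then $\Sigma\ge\mu$. For $u>0$,
$$\log\mathbb Ee^{u\Sigma/(2w)}\le\alpha\int_0^1\frac{e^{uz}-1}{z}\,dz\le\alpha e^u.$$
Hence $\Pi(\Lambda_w\ge\mu)\lesssim\exp\{-u\mu/(2w)+\alpha e^u\}$. Take $u=\log(\mu/w)$. ∎

*Proof of Lemma 4.* Take $G'$ and $q$ from Definition 1. Let $\mathcal B=\{G:\|p_G-p_{G'}\|_1\le n^{-A}\}$, where $A=1+2(1+\lambda)/\lambda$. For $G\in\mathcal B$, the set $N_G=\{p_G<(1-1/n)q\}$ satisfies $\int_{N_G}q\le n^{1-A}$. Hölder's inequality gives
$$P_{G_0}(N_G)\le2\,(n^{1-A})^{\lambda/(1+\lambda)}=2n^{-2}.$$

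By Fubini's theorem and Markov's inequality, the following holds with probability at least $1-4/n$: the set of $G\in\mathcal B$ for which no observation lies in $N_G$ has prior mass at least $\Pi(\mathcal B)/2$. For such $G$ we have $\prod_ip_G(X_i)\ge\frac14\prod_iq(X_i)$.

Markov's inequality also gives $\prod_i(p_{G_0}/q)^\lambda(X_i)\le ne^{n\varepsilon^2}$ with probability at least $1-1/n$. Combine these two facts with Lemma 2(a). ∎

*Proof of Proposition 2.* Round the atoms and weights of measures in $\mathcal G_{K_n}(\Theta)$ to a polynomially fine grid. By Lemma 1(a) and approximability, we obtain at most $e^{Cn\varepsilon_n^2}$ densities $p_j$ such that every $p_G$ satisfies $V(p_G,p_j)\le\varepsilon_n$ for some $j$.

Let $S_j=\{p_j>p_{G_0}\}$. Let $\varphi$ reject when the empirical frequency of some $S_j$ exceeds $P_{G_0}(S_j)+M\varepsilon_n/4$. If $V(p_G,p_{G_0})>M\varepsilon_n$, then $P_G(S_j)-P_{G_0}(S_j)\ge(M-2)\varepsilon_n$ for some $j$. For $M\ge4$ and such $G$, Hoeffding's inequality gives
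$$P_{G_0}\varphi\le e^{(C-M^2/8)n\varepsilon_n^2},\qquad P_G(1-\varphi)\le e^{-M^2n\varepsilon_n^2/8}.$$
For large $M$, the result follows from (3) and Lemma 4. ∎

*Proof of Lemma 5.* Let $\varphi$ reject when some cube of $\mathcal C(S')$ contains more than $C_2\log n$ observations. There are $O(n)$ cubes, and by (ii) each has expected count at most $C_1\log n$. Chernoff's bound gives $P_{G_0}\varphi\to0$ for a suitable $C_2=C_2(C_1)$.

By Lemma 1(d), $\int_{[-s,s]^d}f\ge c_2s^\beta$ for some $c_2>0$. Set $w=(2C_2/c_2)s^{d-\beta}$. If $G$ is discrete and $G(S')>2\mu$, then either $\Lambda_w(G)\ge\mu$, or the atoms in $S'$ of weight above $w$ have total mass $v>\mu$.

Consider the first alternative. By (i), $\log(\mu/w)\ge\frac12(1-2\beta/d)\log n$ for large $n$. Since $w^{-1}\log n\asymp ns^\beta$, Lemma 2(b) bounds its prior probability by $e^{-c\mu ns^\beta}$.

In the second alternative there are at most $v/w$ such atoms $\theta$. For each one, choose a cube of $\mathcal C(S')$ containing $\theta+[-s,s]^d$. Under $P_G$, the union of these cubes has expected count at least $c_2vns^\beta$. If $\varphi=0$, its count is at most
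$$(v/w)\,C_2\log n=\tfrac12c_2vns^\beta.$$
Chernoff's bound gives $P_G(1-\varphi)\le\exp(-c_2\mu ns^\beta/8)$.

So for some $c_1=c_1(C_1)>0$,
$$\int_{\{G(S')>2\mu\}}P_G(1-\varphi)\,d\Pi(G)\le2e^{-2c_1\mu ns^\beta}.$$
By (i), $\mu ns^\beta$ grows polynomially in $n$. The claim follows from (3), (iii) and Markov's inequality. ∎

### 5.3. Proofs of the approximation and kernel lemmas

*Proof of Lemma 3.* Suppose first that $\beta>d/2$. We use iterated rounding [3], in a randomized form close to that of [1]. Take $E$ from Lemma 1(b), and let $\delta=\sup_\theta\operatorname{dist}_*(f_\theta,E)$.

Since $\|f_\theta\|_*$ is bounded, empirical measures approximate $p_{G_0}$ arbitrarily well in $\|\cdot\|_*$. We may therefore start from $\sum_iw_i^0\delta_{\theta_i}$, with finitely many weights in $[0,1/N]$. Let $v_i$ be the component of $f_{\theta_i}$ orthogonal to $E$.

Given weights $w$, let $I=\{i:0<w_i<1/N\}$. If $|I|>2(N+1)$, the vectors $y\in\mathbb R^I$ with $\sum y_i=0$ and $\sum y_i(f_{\theta_i}-v_i)=0$ form a space of dimension at least $|I|/2$. The quadratic form $\|\sum y_iv_i\|_*^2$ has trace at most $|I|\delta^2$. So it is at most $2\delta^2$ at some unit vector $y$ of that space.

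Move $w$ to one of the two points where the line $w+\mathbb Ry$ leaves the box $\{0\le w_i\le1/N\}$, choosing the probabilities so that the step has mean zero. Each step shrinks $I$. The process therefore stops at a probability vector $w$ with at most $3N+2\le4N$ nonzero entries. By orthogonality of martingale increments,
$$\mathbb E\Big\|\sum_i(w_i-w_i^0)f_{\theta_i}\Big\|_*^2\le2\delta^2\big(\mathbb E|w|^2-|w^0|^2\big)\le\frac{2\delta^2}{N}.$$
This bounds the $\chi^2$ distance for some realization, and proves (a) in this case.

Now let $\beta\le d/2$, so that $\lambda=\kappa/2$. Let $G'$ be the empirical measure of $N$ draws from $G_0$. With $\bar Y_\theta=\min(Y_\theta,N)$, define the functions
$$\bar y=\int\bar Y_\theta\,dG_0,\qquad\hat y=\int\bar Y_\theta\,dG',\qquad e=\int(Y_\theta-N)_+\,dG_0,\qquad\hat e=\int(Y_\theta-N)_+\,dG'.$$
Then $p_{G_0}=m(\bar y+e)$, $p_{G'}=m(\hat y+\hat e)$ and $\hat y\ge1$. Take $q=m\hat y$.

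Put $\delta_N=N^{-\kappa}(\log N)^{b-1}$, with one more factor $\log N$ if $\kappa=1$. Integrating the tail bound of Lemma 1(c) gives
$$\frac1N\int\bar Y_\theta^2\,m+N^{-\lambda}\int_{\{Y_\theta>N\}}Y_\theta^{1+\lambda}\,m\lesssim\delta_N.\tag{10}$$
Consequently $\int em$, $\int\hat em$ and $\mathbb E\int(\bar y-\hat y)^2m$ are all $\lesssim\delta_N$.

For $z=z_1+z_2\ge-1$ with $z_2\ge0$,
$$(1+z)^{1+\lambda}-1-(1+\lambda)z\lesssim\min(z^2,|z|^{1+\lambda})\lesssim z_1^2+z_2^{1+\lambda}.$$
Apply this with $z_1=(\bar y-\hat y)/\hat y$ and $z_2=e/\hat y$, and integrate against $q$:
$$\int p_{G_0}^{1+\lambda}q^{-\lambda}\le1+\lambda\int\hat em+C\int(\bar y-\hat y)^2m+C\int e^{1+\lambda}\hat y^{-\lambda}m.$$

To bound the last term, note that $\operatorname{Var}\hat y\le\bar y$ at each point. Chebyshev's inequality and $\hat y\ge1$ give
$$\mathbb E(1/\hat y)\le2/\bar y+\Pr(\hat y<\bar y/2)\le6/\bar y.$$
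By the inequalities of Jensen and Hölder,
$$\mathbb E\,e^{1+\lambda}\hat y^{-\lambda}\le6\,e^{1+\lambda}\bar y^{-\lambda}\le6\int(Y_\theta-N)_+^{1+\lambda}\,\bar Y_\theta^{-\lambda}\,dG_0.$$
By (10), the integral of the right side against $m$ is $\lesssim\delta_N$.

Hence some realization makes both $\int(\bar y-\hat y)^2m$ and $\int e^{1+\lambda}\hat y^{-\lambda}m$ at most $C\delta_N$. It also satisfies $\|p_{G_0}-p_{G'}\|_1\le\int(|\bar y-\hat y|+e+\hat e)m\lesssim\delta_N^{1/2}$. This proves (a).

For (b), the bound $p_{G'}\ge m\max(1,\hat e)$ gives
$$\chi^2(p_{G_0}\|p_{G'})\le3\int\big[(\bar y-\hat y)^2+e^2+\hat e\big]m.$$
Only the middle term is new. We have $e\le BN^{-\kappa/2}\int_DY_\theta^{1+\kappa/2}d\theta$, so $\int e^2m\lesssim B^2N^{-\kappa}$ by Lemma 1(c). ∎

*Proof of Lemma 1.* We first work in one block, with $\theta\in D_0$ and with $\|\cdot\|_*$ defined by $m_0$. Write $g_\ell=\int_{[\ell,\infty)}\phi_t\,\nu(dt)$.

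The scales $t\in[2,3]$ give $1/m_0(\theta+y)\lesssim e^{|y|^2/4}$. Hence, for $t\le1$ and each fixed multi-index $\gamma$,
$$\|\partial^\gamma\phi_t\|_\infty\lesssim t^{-d_0-|\gamma|},\qquad\int\frac{|\partial^\gamma\phi_t(x-\theta)|}{m_0(x)}\,dx\lesssim t^{-|\gamma|}.\tag{11}$$
For fixed $p\ge1$, Hölder's inequality in $t$ gives
$$\int\frac{|\partial^\gamma g_1(x-\theta)|^p}{m_0(x)^{p-1}}\,dx\le\int_{[1,\infty)}\int\frac{|\partial^\gamma\phi_t(x-\theta)|^p}{\inf_{\theta'\in D_0}\phi_t(x-\theta')^{p-1}}\,dx\,\nu(dt)\lesssim1.\tag{12}$$
Indeed, after the substitution $x=\theta+tz$, the inner integrand is bounded by a polynomial times $e^{-|z|^2/2+C|z|}$, uniformly in $t\ge1$. We combine (11) with the inequality $\|v\|_*^2\le\|v\|_\infty\int|v|/m_0$.

(a) In each block the $L^1$ distance is at most $\int\min(2,C|\theta-\theta'|/t)\,\nu(dt)$. This is $\lesssim|\theta-\theta'|^{a_0}$ for $a_0=\min(1,\beta_0)/2$. Sum over the blocks.

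(b) For $\ell\le1$, (11) gives
$$\|(g-g_\ell)(\cdot-\theta)\|_*\lesssim\int_0^\ell t^{\beta_0-1-d_0/2}\,dt\lesssim\ell^{\beta_0-d_0/2}.$$
With (12), this shows that $\|f_\theta\|_*\lesssim1$. For $|\gamma|=k$, (11) and (12) give $\|\partial^\gamma g_\ell(\cdot-\theta)\|_*\lesssim\ell^{\beta_0-d_0/2-k}$.

Take $\ell=2^{-j/d_0}$, and expand $g_\ell(\cdot-\theta)$ to degree $k-1$ in $\theta$ about the nearest point of an $\ell$-net of $D_0$. The coefficients span a space $E_j$ of dimension $\lesssim2^j$ with $\operatorname{dist}_*(g(\cdot-\theta),E_j)^2\lesssim2^{j(1-\kappa)}$. Replacing $E_j$ by $E_0+\dots+E_j$, we may assume that these spaces are nested.

Let $F_j=E_j\ominus E_{j-1}$, with $E_{-1}=\{0\}$, and put
$$E=\bigoplus_{j_1+\dots+j_b\le J}F_{j_1}\otimes\dots\otimes F_{j_b}.$$
Then $\dim E\lesssim2^JJ^{b-1}$. By orthogonality, $\operatorname{dist}_*(f_\theta,E)^2\lesssim J^{b-1}2^{J(1-\kappa)}$. For large $N$, choose $J$ with $2^JJ^{b-1}\asymp N$ and $\dim E\le N$. For bounded $N$, take $E=\{0\}$.

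(c) Integration over $t\le1$ gives $(g-g_1)(y)\lesssim|y|^{\beta_0-d_0}e^{-|y|^2/4}$. So in one block
$$Y_\theta(x)\le C|x-\theta|^{\beta_0-d_0}+g_1(x-\theta)/m_0(x).$$
By (12), the second term has a bounded third moment under $m_0\,dx$. Since $(d_0-\beta_0)(1+\kappa)=d_0$ and $m_0$ is bounded, both claims follow for $b=1$.

The second claim factorizes over the blocks. For the first, $Y_\theta$ is a product of $b$ factors that are at least 1. The set where some factor exceeds $u$ has measure $O(u^{-1-\kappa})$. Elsewhere, split the first $b-1$ factors into dyadic ranges. There are $O((\log u)^{b-1})$ choices, and each contributes $O(u^{-1-\kappa})$.

(d) The bound on $g$ follows from the first line of (c). For the lower bound, keep only the scales $t\le s$ in each block. For the upper bound, every block contributes at most $Cs^{\beta_0}$, and a block with $|y^i|_\infty\ge u$ contributes at most $Cs^{d_0}u^{\beta_0-d_0}$.

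(e) Both sides factorize, so take $b=1$. The vanishing moments of $\psi$ allow us to write $1_B\psi_h=h^k\partial_1^kv$ with $|v|\le1_B$. For $t\le1$, use (11) with $\gamma=0$ and with $|\gamma|=k$ to get
$$\|\phi_t*(1_B\psi_h)\|_*\lesssim|B|^{1/2}\min\{1,(h/t)^k\}.$$
By (12), $\|g_1*(1_B\psi_h)\|_*\lesssim h^k|B|$. Integrate over $t$ and use $k>\beta$.

(f) Again take $b=1$. For $t\le1$, (11) gives $\|(\phi_t*\upsilon_\eta)(\cdot-\theta)\|_*\lesssim\max(t,\eta)^{-d/2}$. Its integral against $t^{\beta-1}dt$ is $\lesssim\eta^{\beta-d/2}$. By (12), the contribution of $g_1$ is bounded. ∎
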